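\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\ft{\mathfrak{t}}
\def\ep{\varepsilon}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[The Picard group of moduli spaces of principal bundles]
{On the Picard group of moduli spaces of semistable principal bundles on a curve}
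\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group and $M_G^d$ the coarse moduli
space of semistable $G$-bundles of type $d\in\pi_1(G)$ on a curve of genus
$g\geqslant 2$. We compute $\Pic(M_G^d)$ for all $G$ and $d$, completing the
calculations of Drezet--Narasimhan, Beauville--Laszlo--Sorger and Boysal--Kumar.
The answer is given by sums of coroot integers over orbits in the extended Dynkin
diagram, together with two parity conditions. For almost simple $G$ it is
independent of $d$ and $g$, but for semisimple $G$ it can depend on both. As an
application we determine, for $g\geqslant 3$, all pairs $(G,d)$ for which $M_G^d$
is locally factorial.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective complex curve of genus $g\geqslant 2$,
and let $G$ be a connected complex reductive group. For $d\in\pi_1(G)$ we write
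$\M_G^d$ for the stack of principal $G$-bundles on $C$ of topological type $d$,
and $M_G^d$ for the coarse moduli space of the semistable ones, a normal
projective variety \cite{Ram}. If $G$ is semisimple with maximal compact subgroup
$K$, then the spaces $M_G^d$ are the components of $\Hom(\pi_1(C),K)/K$.

Sections of line bundles on $M_G^d$ are the generalized theta functions, and the
problem of finding all these line bundles has a long history. Drezet and
Narasimhan \cite{DN} solved it for vector bundles. For $G$ simple and
simply connected, Kumar and Narasimhan \cite{KN} proved that the Picard group is
infinite cyclic, and Boysal and Kumar \cite{BK} completed the determination of its
generator. The study of groups that are not simply connected was begun by
Beauville, Laszlo and Sorger \cite{BLS}. They showed that $\Pic(M_G^d)$ is infinite
cyclic whenever $G$ is almost simple, and they found the generator, case by case,
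for the classical adjoint groups and for $SO_m$. Since then the Picard group of the
\emph{stack} has been computed for all reductive groups \cite{LS,Las,Tel,BH1}, and
so has the divisor class group of $M_G^d$ outside low genus \cite{BH2,FV}. To our
knowledge the Picard group of $M_G^d$ itself has remained unknown in general, even
for almost simple $G$. In this article we compute it in all cases.

A line bundle has a \emph{level}, which consists of one integer for each simple
factor of $G$. It is normalized so that the inverse determinant of cohomology of a
representation has level equal to the Dynkin index of that representation. Suppose
that $H$ is simple and simply connected, with coroot integers
$n_0^\vee=1,n_1^\vee,\dots,n_l^\vee$. A subgroup $\Gamma$ of the center of $H$
permutes the nodes of the extended Dynkin diagram, and we set
\[
n_O=\sum_{j\in O}n_j^\vee\,,\qquad
D(\Gamma)=\lcm\{n_O\mid O\textnormal{ is a $\Gamma$-orbit of nodes}\}\,.
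\]
These numbers are listed in Table \ref{table:D}. We call $H/\Gamma$ \emph{odd} if
it is one of
\[
SL_r/\mu_s\ \ (s\textnormal{ even},\ r/s\textnormal{ odd}),\qquad
PSp_{2l}\ \ (l\textnormal{ odd}),\qquad PSO_{2l}\ \ (l\textnormal{ odd}).
\]
In these cases $\Gamma$ is cyclic of even order, so there is a unique surjection
$\ep\co\Gamma\to\F_2$.

\begin{theorem}[Corollary \ref{cor:simple}]\label{thm:simpleintro}
Let $G=H/\Gamma$ be almost simple. For every $d$, the ample generator of
$\Pic(M_G^d)\cong\Z$ has level $2D(\Gamma)$ if $G$ is odd, and level $D(\Gamma)$
otherwise.
\end{theorem}

\begin{table}[b]
\centering
\def\arraystretch{1.35}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$H/\Gamma$ & $SL_r/\mu_s$ & $Sp_{2l}$ & $PSp_{2l}$ & $Spin_m,\ SO_m$ & $HSpin_{2l}$ & $PSO_{2l}$\\ \hline
$D(\Gamma)$ & $s$ & $1$ & $2$ & $2$ & $4$ & $4$\\ \hline
\end{tabular}

\vspace{6pt}
\begin{tabular}{|c||c|c|c|c|c|}\hline
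$H/\Gamma$ & $E_6,\ E_6/\mu_3$ & $E_7,\ E_7/\mu_2$ & $E_8$ & $F_4$ & $G_2$\\ \hline
$D(\Gamma)$ & $6$ & $12$ & $60$ & $6$ & $2$\\ \hline
\end{tabular}
\vspace{8pt}
\caption{The integers $D(\Gamma)$. Here $m\geqslant 7$, and for the half-spin
groups $l\geqslant 6$ is even (recall that $HSpin_8\cong SO_8$).}\label{table:D}
\end{table}

Now let $G$ be arbitrary. Let $G'$ be its derived group, $G^{\ab}=G/G'$, and
$\tilde G=\prod_{i\in I}G_i$ the universal cover of $G'$, where $G_i$ is simple with
center $Z_i$. Then $\Pi=\pi_1(G')$ is a subgroup of $\prod Z_i$, and we let $\Pi_i$
be its image in $Z_i$. Let $d_i$ be the image of $d$ in $\pi_1(G_i/Z_i)=Z_i$, and
put
\[
\Gamma_i=\langle \Pi_i,d_i\rangle\leqslant Z_i\,,\qquad D_i=D(\Gamma_i)\,.
\]
If $G_i/\Gamma_i$ is odd we write $\ep_i(c)=\ep(c_i)$ for $c\in\Pi$. These indices
$i$ are divided into two sets $I_0$ and $I_1$, according to whether $\ep(d_i)$ is
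$0$ or $1$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:mainintro}
Let $G$ be connected and reductive, and let $J$ be the Jacobian of $C$. Taking
levels gives an exact sequence
\[
0\to\Pic(J^{\dim G^{\ab}})\to\Pic(M_G^d)\to\mathcal L\to 0\,,
\]
where $\mathcal L\subseteq\Z^I$ is the lattice of all tuples $(m_iD_i)_{i\in I}$,
$m_i\in\Z$, that satisfy the following equations in $\F_2$:
\begin{align}
\sum_{i\in I_0}m_i\,\ep_i(c_1)\ep_i(c_2)&=0
&&\textnormal{for all }c_1,c_2\in\Pi\,,\label{eq:A}\\
\sum_{i\in I_1}m_i\,\ep_i(c_1)\cdots\ep_i(c_{2g})&=0
&&\textnormal{for all }c_1,\dots,c_{2g}\in\Pi\,.\label{eq:B}
\end{align}
\end{theorem}

For $GL_r$ we recover the level $r/\gcd(r,d)$ of \cite{DN}, and for simply connected
$G$ the level $\lcm\{n_j^\vee\}$ of \cite{BK}. Condition \eqref{eq:B} produces a
phenomenon that is invisible for almost simple groups: the lattice $\mathcal L$ can
depend on the genus. In Example \ref{ex:RM} we give, for each $n$, a semisimple
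group, a type and a level which occurs on $M_G^d$ precisely when $2g<n$.

Moduli spaces of vector bundles are locally factorial \cite{DN}, while for most
semisimple groups $M_G^d$ is not \cite{BLS,BK}. We obtain the complete list.

\begin{theorem}[Theorem \ref{thm:factorial}]\label{thm:factorialintro}
Let $g\geqslant 3$. Then $M_G^d$ is locally factorial if and only if $G'$ is simply
connected and each $G_i/\langle d_i\rangle$ is isomorphic to one of
\[
SL_r/\mu_s,\qquad Sp_{2l},\qquad SO_{2l},\qquad PSp_{4l+2},\qquad PSO_{4l+2}\,.
\]
\end{theorem}

Our method comes from the work of Adem, G\'omez and Gritschacher \cite{AGG}. For $K$
simple and simply connected they proved that $\Hom(\Z^2,K)\to\Hom(\Z^2,K)/K$ has
degree $\lcm\{n_j^\vee\}$ on $\pi_2$. Their idea is to sort commuting pairs by the
point of the Weyl alcove that one of the two elements defines, and to read off the
components of stabilizers from the action of the center on alcoves. Whether a line
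bundle descends from $\M_G^d$ to $M_G^d$ is also a question about stabilizers. We
therefore replace commuting pairs by pairs $(P,z)$, where $z$ is an automorphism of
the bundle $P$, and we sort these by the point of the alcove defined by $z$. The
obstructions to descent turn out to sit at the vertices of the subsets of the alcove
fixed by subgroups of $\Pi$.

Several other ingredients have earlier sources. These vertices are Bonnaf\'e's
quasi-isolated elements \cite{Bon}. The sums $n_O$ occur in genus one in
\cite{FMW}, and in \cite{BFM} they govern the Chern--Simons invariants of flat
bundles on the three-torus. The topological approach to line bundles on the stack
is due to Teleman \cite{Tel}, and for the classical adjoint groups the factor $2$ in
Theorem \ref{thm:simpleintro} was found in \cite{BLS}.

\medskip

The plan of the article is the following. In Section \ref{sec:gauge} we restate
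descent in terms of the cohomology of a gauge group. In Section \ref{sec:alcove} we
use the alcove to construct semistable bundles with automorphisms, and we deduce
that the levels are divisible by the $D_i$. Section \ref{sec:simple} computes the
action of all automorphisms at level $D(\Gamma)$ for an almost simple group. The
main theorem is proved in Section \ref{sec:main}, and local factoriality is treated
in Section \ref{sec:factorial}.

\section{Line bundles and gauge groups}\label{sec:gauge}

From now on we allow any genus $g\geqslant 1$, and we abbreviate $\M=\M_G^d$ and
$M=M_G^d$. We will often use that a bundle is semistable if and only if its adjoint
vector bundle is, and that extension of the structure group along a homomorphism of
semisimple groups preserves semistability \cite{Ram,RR}.

\subsection{The set-up}
Let $Z^0$ be the identity component of the center of $G$. Fix a maximal torus $T$
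with normalizer $N$, Weyl group $W$ and cocharacter lattice $\Lambda$. The
cocharacter lattice $\Lambda'$ of $T\cap G'$ is a direct summand of $\Lambda$. It
lies between the coroot and coweight lattices,
\[
Q^\vee\subseteq\Lambda'\subseteq P^\vee\subseteq\ft:=Q^\vee\otimes\R\,.
\]
We have $\pi_1(G)=\Lambda/Q^\vee$, its torsion subgroup is $\Pi=\Lambda'/Q^\vee$,
and $\prod Z_i=P^\vee/Q^\vee$. The map $\exp\co\ft\to G'$ is normalized to have
kernel $\Lambda'$.

Let $b_i$ be the $W$-invariant form on the $i$-th summand of $\ft$ for which short
coroots have square $2$. For $k\in\Z^I$ put $b_k=\sum k_ib_i$. We evaluate these
forms on $\Lambda$ by means of the projection $\Lambda\to P^\vee$. Recall that
$b_i(Q^\vee,P^\vee)\subseteq\Z$ and that
\begin{equation}\label{eq:killing}
\sum_{\alpha\textnormal{ root of }G_i}\alpha(x)\alpha(y)=2h_i^\vee\, b_i(x,y)\,,
\end{equation}
where $2h_i^\vee$ is the Dynkin index of the adjoint representation of $G_i$. The
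vector bundle associated with a $G$-bundle $P$ and the Lie algebra of $G_i$ is
denoted by $\ad_iP$.

Fix a $C^\infty$ principal $G$-bundle $E$ of type $d$. Let $\G$, $\G'$ and
$\tilde\G$ be the groups of sections of the bundles associated with $E$ and the
conjugation action of $G$ on $G$, $G'$ and $\tilde G$. The obstruction to lifting a
section gives an exact sequence
\begin{equation}\label{eq:a}
1\to\Pi\to\tilde\G\to\G'\xrightarrow{\ a\ }H^1(C;\Pi)\to 0\,.
\end{equation}
To see that $a$ is onto, trivialize $E$ outside a disc. There every class is
realized by a map to $G'$. Its boundary loop is null-homotopic and remains so after
conjugation by the clutching function, so the section extends.

Since $\tilde G$ is $2$-connected, obstruction theory shows that $\tilde\G$ is
connected and that $\pi_1(\tilde\G)=H^2(C;\pi_3\tilde G)=\Z^I$. We define the
\emph{level} of $\xi\in H^2(B\G';\Z)$ to be its image in $H^2(B\tilde\G;\Z)=\Z^I$.
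If $z\in\G'$ has finite order, then $\xi$ restricts to an element of
$H^2(B\langle z\rangle;\Z)=\Hom(\langle z\rangle,\Q/\Z)$. Its value on $z$ is
written $\xi(z)$.

\begin{lemma}\label{lem:levelzero}
The classes of level zero form a group isomorphic to $\Hom(H^1(C;\Pi),\Q/\Z)$. The
class corresponding to a homomorphism $\eta$ takes the value $\eta(a(z))$ on $z$.
\end{lemma}
\begin{proof}
By \eqref{eq:a} we have $\pi_1(B\G')=H^1(C;\Pi)$, and $\pi_2(B\tilde\G)$ has finite
index in $\pi_2(B\G')$. So a class has level zero if and only if it vanishes on
$\pi_2(B\G')$. Such classes correspond bijectively, under pullback, to the elements
of the second integral cohomology group of the finite group $\pi_1(B\G')$.
\end{proof}

\subsection{Line bundles on the stack}
By Atiyah and Bott \cite{AB} the stack $\M$ has the homotopy type of $B\G$. For
$L\in\Pic(\M)$ we let $\xi_L\in H^2(B\G';\Z)$ be the restriction of $c_1(L)$. If
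$z\in\G'$ has finite order and preserves a holomorphic structure $P$ on $E$, then
$z$ acts on the fiber $L_P$ by $e^{2\pi\sqrt{-1}\,\xi_L(z)}$. In particular, this
scalar depends only on the $C^\infty$ isomorphism class of the pair $(P,z)$.

The level of $L$ is by definition that of $\xi_L$. Equivalently, it is the class of
the pullback of $L$ to the affine Grassmannian of $\tilde G$, whose Picard group is
$\Z^I$. Signs are chosen as in the introduction, so that
$\det R\Gamma(C,\ad_iP)^{-1}$ has level $2h_i^\vee$ in the $i$-th place and $0$
elsewhere \cite{KN,LS}.

We use the following theorem of Biswas and Hoffmann \cite[Theorem 5.3.1]{BH1}.
There is an exact sequence, natural in $(G,d)$,
\[
0\to\Hom(\pi_1(G),J)\to\Pic(\M)\to NS(\M)\to0\,.
\]
The elements of $NS(\M)$ are the triples $(l_Z,b_Z,k)$, where $l_Z$ is a linear form
and $b_Z$ a Hermitian $\mathrm{End}(J)$-valued form on the cocharacter lattice of
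$Z^0$, and $k\in\Z^I$ is the level. They are subject to two conditions: the linear
form $l_Z\oplus b_k(-\lambda,\cdot)$ is integral on $\Lambda$ for lifts
$\lambda\in\Lambda$ of $d$, and $b_Z\perp b_k$ is integral on $\Lambda\times\Lambda$.

\begin{lemma}\label{lem:stack}
\leavevmode
\begin{itemize}
\item[(i)] Pullback identifies $\Pic(\M^d_{G^{\ab}})$ with the kernel of
$L\mapsto\xi_L$.
\item[(ii)] Suppose that $|\Pi_i|$ divides $k_i$ for all $i$. Then classes of level
$k$ exist, and each of them is of the form $\xi_L$.
\end{itemize}
\end{lemma}
\begin{proof}
The triples with $k=0$ form the group $NS(\M^d_{G^{\ab}})$. Hence
$\Pic(\M^d_{G^{\ab}})$ injects into the group of line bundles of level zero, with
cokernel $\Hom(\Pi,J)$ of order $|\Pi|^{2g}$. Clearly $\xi_L=0$ for $L$ in this
subgroup.

The map $a$ extends to $\G\to H^1(C;\pi_1(G))$, and $\Pi$ is a direct summand of
$\pi_1(G)$. So every character of $H^1(C;\Pi)$ extends to a character of finite
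order of $\pi_1(\M)=\pi_0(\G)$. The corresponding flat line bundle is algebraic by
the Riemann existence theorem. Thus all the $|\Pi|^{2g}$ classes of Lemma
\ref{lem:levelzero} are of the form $\xi_L$, and (i) follows by counting.

For (ii) it remains to find one line bundle of level $k$. The hypothesis gives
$b_k(\Lambda',P^\vee)\subseteq\Z$. Write $\Lambda=\Lambda'\oplus\Lambda''$. Take the
linear form that equals $b_k(-\lambda,\cdot)$ on $\Lambda'$ and vanishes on
$\Lambda''$, and the symmetric form that equals $b_k$ on $\Lambda'\times\Lambda$ and
vanishes on $\Lambda''\times\Lambda''$. Both are integral, and their restrictions to
the cocharacters of $Z^0$ provide $l_Z$ and $b_Z$.
\end{proof}

\subsection{The descent criterion}
We say that $L\in\Pic(\M)$ \emph{descends} if its restriction to the semistable
locus $\M^{ss}$ is the pullback of a line bundle on $M$.

\begin{definition}
An element of $\G'$ is \emph{admissible} if it has finite order and preserves some
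semistable holomorphic structure on $E$. A class $\xi\in H^2(B\G';\Z)$ is
\emph{null} if $\xi(z)=0$ for all admissible $z$.
\end{definition}

\begin{lemma}\label{lem:descent}
A line bundle $L$ descends if and only if $Z^0$ acts trivially on it and $\xi_L$ is
null. If $\xi_L$ vanishes on $Z^0\cap G'$, then there is a line bundle $L'$ with
$\xi_{L'}=\xi_L$ on which $Z^0$ acts trivially.
\end{lemma}
\begin{proof}
By Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN}, applied to the construction of $M$ as
a good quotient, $\Pic(M)$ is the subgroup of $\Pic(\M^{ss})$ of line bundles on
whose fibers all automorphisms act trivially. An automorphism of $P$ induces a
holomorphic, hence constant, map $C\to G^{\ab}$. Therefore
$\Aut(P)=Z^0\cdot(\Aut(P)\cap\G')$. A character of a complex linear algebraic group
is trivial once it is trivial on the elements of finite order. This proves the first
statement.

Under the hypothesis of the second, $Z^0$ acts on $L$ through a character of
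$Z^0/(Z^0\cap G')=G^{\ab}$. This character and the fiber of the universal bundle at
a point of $C$ define a line bundle on $\M^d_{G^{\ab}}$. We divide $L$ by its
pullback.
\end{proof}

\section{Automorphisms and the alcove}\label{sec:alcove}

\subsection{The component group of a centralizer}
Let $A=\prod A_i\subseteq\ft$ be the closed fundamental alcove. It parametrizes the
conjugacy classes in a maximal compact subgroup of $\tilde G$. Multiplication by a
central element $c$ acts on $A$ by an affine map $x\mapsto w_cx+\omega_c$, where
$w_c\in W$ and $\omega_c\in P^\vee$ represents $c$; see \cite[Section 3.2]{BFM}. We
choose representatives $\nu_c\in N$ of the $w_c$.

The vertices $v_0=0,v_1,\dots,v_l$ of $A_i$ correspond to the nodes of the extended
Dynkin diagram, and $b_i(\alpha_j^\vee,v_m)=\delta_{jm}/n_j^\vee$ for the simple
coroots $\alpha_j^\vee$. For $\Gamma\leqslant Z_i$ the fixed set $A_i^\Gamma$ is a
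simplex. Its vertices are the barycenters $x_O$ of the $\Gamma$-orbits $O$ of
vertices of $A_i$. As $n_j^\vee$ is constant on $O$, for an integer $k$ we have
\begin{equation}\label{eq:vertex}
k\,b_i(Q^\vee,x_O)\subseteq\Z\iff n_O\mid k\,.
\end{equation}

For $x\in A$ let $W_x\leqslant W$ be generated by the linear parts of the
reflections in the walls of $A$ through $x$. These walls give a system of simple
roots for the identity component of $Z_G(\exp x)$, and $W_x$ is its Weyl group. The
following lemma is the version of \cite[Section 5.1]{AGG} that we need; it goes back
to \cite{BFM}.

\begin{lemma}\label{lem:components}
Let $x\in A$ and $t=\exp x$. There is an isomorphism
\[
\pi_0(Z_G(t))\cong\{c\in\Pi\mid c\cdot x=x\}
\]
which takes the component of $\nu_c$ to $c$.
\end{lemma}
\begin{proof}
Let $\tilde t\in\tilde G$ be the exponential of $x$, and send $h\in Z_G(t)$ to
$\tilde t\,h\tilde t^{-1}h^{-1}\in\Pi$. This is a homomorphism. Its kernel is the
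identity component, because the centralizer of $\tilde t$ in the simply connected
group $\tilde G$ is connected. If $c$ is in the image, then $c^{-1}\tilde t$ is
conjugate to $\tilde t$, so $c$ fixes $x$. Conversely, if $c$ fixes $x$, then
$x-w_cx=\omega_c$, so $\nu_c$ centralizes $t$ and is sent to $c$.
\end{proof}

If $P$ is a $Z_G(t)$-bundle of type $d$, then the central element $t$ defines an
automorphism $z$ of the associated $G$-bundle. The proof of the lemma shows that
$a(z)$ is the monodromy $\pi_1(C)\to\pi_0(Z_G(t))\leqslant\Pi$ of $P$; we fix the
sign of $a$ in this way. For $t$ of finite order we write $\xi_L(P,t)$ for
$\xi_L(z)$. Every $z\in\G'$ of finite order arises like this. Indeed, $C$ is
connected, so the values of $z$ lie in one conjugacy class, that of $t$ say, and
the frames in which $z$ equals $t$ form a $Z_G(t)$-bundle. This reduction is
holomorphic for any holomorphic structure preserved by $z$.

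\subsection{Semistable bundles at the vertices}
Let $H$ be a closed subgroup of $G$ containing $T$. Let $P$ be an $H$-bundle with a
trivialization near a point $p\in C$, and let $\lambda\in\Lambda$. We denote by
$P_\lambda$ the $H$-bundle obtained by regluing $P$ along a punctured disc at $p$ by
means of $\lambda$. This does not change the monodromy in $\pi_0(H)$, and it adds
the class of $\lambda$ to the type.

Let $f\co C\to S^1$ be surjective on fundamental groups. For $h\in H$ let $F(h)$ be
the pullback of the flat bundle on $S^1$ with holonomy $h$, and put
$F(h,\lambda)=F(h)_\lambda$. Its type is the class of $\lambda$. Suppose that
$h\in N$ fixes $y\in\ft$. Then $\ad_iF(h,\lambda)$ is the sum of the eigenbundles
$V_\beta$ of $y$, where $\beta$ runs through the values at $y$ of the roots and
zero. Flat bundles have degree zero, so $\deg V_\beta$ is the sum of the numbers
$\alpha(\lambda)$ over the roots of $G_i$ with $\alpha(y)=\beta$. By
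\eqref{eq:killing},
\begin{equation}\label{eq:degree}
\sum_\beta\beta\deg V_\beta=2h_i^\vee\,b_i(\lambda,y)\,.
\end{equation}

\begin{proposition}\label{prop:admissible}
\leavevmode
\begin{itemize}
\item[(i)] Let $a\in H^1(C;\Pi)$ and let $B_i\leqslant Z_i$ be the image of its
$i$-th component $a_i$. Let $x_i$ be a vertex of $A_i^{B_i}$, which we take to be the
barycenter of the orbit of $0$ if $B_i$ is not cyclic. Put $x=(x_i)$ and
$t=\exp x$. Then there is a holomorphic $Z_N(t)$-bundle $P$ of type $d$, with
monodromy $a$ in $\pi_0(Z_G(t))$, such that $P_\lambda$ is a semistable $G$-bundle
for every $\lambda\in Q^\vee$. In particular, $a=a(z)$ for some admissible $z$.
\item[(ii)] Let $c\in\Pi$, let $x$ be a vertex of $A^c$, and let $\lambda\in\Lambda$
be a lift of $d$. Then the automorphism $\exp x$ of $F(\nu_c,\lambda)$ is admissible.
\end{itemize}
\end{proposition}
\begin{proof}
Call $\rho\co\pi_1(C)\to W$ \emph{elliptic} if it fixes no nonzero vector of $\ft$.
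A holomorphic $N$-bundle with elliptic monodromy is semistable as a $G$-bundle. For
on the Galois cover defined by $\rho$ it reduces to a $T$-bundle, whose degree in
$\Lambda$ is $\rho$-invariant and is therefore killed by all roots. The adjoint
bundle thus pulls back to a sum of line bundles of degree zero.

We construct, one factor at a time, an elliptic $\rho$ with
$\rho(\gamma)\in W_xw_{a(\gamma)}$ for all $\gamma$. Write the $i$-th summand of
$\ft$ as an orthogonal sum $U\oplus V$, where $U$ is the fixed space of $W_{x_i}$.
Then $U$ is parallel to the face of $A_i$ with barycenter $x_i$. The group $B_i$
permutes the vertices of this face transitively, so it fixes no nonzero vector of
$U$. Furthermore, $(\bigwedge^jV)^{W_{x_i}}=0$ for $j>0$. Indeed, these invariants
compute the real homology of the quotient of a maximal torus by the Weyl group in a
simply connected compact group, and this quotient is an alcove. For $c\in B_i$ the
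element $w_c$ normalizes $W_{x_i}$, and we obtain
\[
\frac1{|W_{x_i}|}\sum_{u\in W_{x_i}}\det(1-uw_c\mid V)
=\sum_j(-1)^j\,\mathrm{tr}\big(w_c\mid(\textstyle\bigwedge^jV)^{W_{x_i}}\big)=1\,.
\]
So some $uw_c$ fixes no nonzero vector of $V$. (Springer's twisted Coxeter elements
\cite{Spr} are examples.)

If $B_i$ is cyclic, choose a basis of $H_1(C;\Z)$ on which $a_i$ takes the values
$c,0,\dots,0$, and let $\rho_i$ take the values $uw_c,1,\dots,1$. Otherwise
$G_i=Spin_{2l}$ with $l$ even and $B_i=\langle c,v\rangle\cong(\Z/2)^2$, where $v$
generates the kernel of $Spin_{2l}\to SO_{2l}$. The walls through $x_i$ correspond to
the nodes $2,\dots,l-2$, which are fixed by $v$. Hence $w_v$ commutes with $uw_c$.
Choose a basis on which $a_i$ takes the values $c,v,0,\dots,0$, and let $\rho_i$ take
the values $uw_c,w_v,1,\dots,1$. In both cases $\rho_i$ has no invariants in $U$ or
in $V$.

As $a$ has values in $\Pi$, the image of $\rho=(\rho_i)$ fixes $t$. Outside a disc
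there is a $Z_N(t)$-bundle with monodromy $\rho$. It extends over the disc because
$T$ is connected. After regluing we may assume that it has type $d$, and we give it
any holomorphic structure. Every $P_\lambda$ has monodromy $\rho$, which proves (i).

In (ii), the argument above gives $u\in W_x$ such that $uw_c$ fixes no nonzero
vector of $\ft$. A representative $h\in N$ of $uw_c$ can be joined to $\nu_c$ by a
path in $Z_G(\exp x)$. So $F(\nu_c,\lambda)$ and $F(h,\lambda)$ are isomorphic as
$C^\infty$ bundles with this structure group, and the second one has elliptic
monodromy.
\end{proof}

\subsection{Divisibility of the level}
The signs in the next lemma depend only on conventions and will play no role.

\begin{lemma}\label{lem:weights}
Let $L\in\Pic(\M)$ have level $k$.
\begin{itemize}
\item[(i)] Let $t=\exp x$ have finite order, let $P$ be a holomorphic
$Z_N(t)$-bundle of type $d$, and let $\lambda\in Q^\vee$. Then
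$\xi_L(P_\lambda,t)-\xi_L(P,t)=\pm b_k(\lambda,x)$ in $\Q/\Z$.
\item[(ii)] Let $h\in N$ fix a rational vector $y\in\ft$, and let $\lambda\in\Lambda$
be a lift of $d$. Then $\xi_L(F(h,\lambda),\exp y)=\pm b_k(\lambda,y)$ in $\Q/\Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Regluing $P$ at $p$ gives a family of $G$-bundles of type $d$ parametrized by
the affine Grassmannian $Gr$ of $\tilde G$. Its member at the torus fixed point
$\lambda$ is $P_\lambda$. The automorphism $t$ of $P$ over $C\setminus\{p\}$ extends
to an automorphism of the family that covers the action of $t$ on $Gr$. It therefore
acts on the pullback $\mathcal O(k)$ of $L$. On the other hand, $\mathcal O(k)$ has a
standard linearization for the maximal torus of $\tilde G$, with weight
$\pm b_k(\lambda,\cdot)$ at $\lambda$; see \cite[Chapter 13]{Kum}. As $Gr$ is a union
of connected projective varieties, two lifts of the action of $t$ to $\mathcal O(k)$
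differ by a constant. Comparing the points $\lambda$ and $0$ gives the formula.

(ii) Give $F(h,\lambda)$ a holomorphic structure as a bundle with structure group
$\langle T,h\rangle$. Let $S$ be the identity component of the centralizer of $h$ in
$T\cap G'$. It acts on the fiber of $L$ at $F(h,\lambda)$, and this defines a
homomorphism from $\Pic(\M)$ to the character lattice of $S$. By Lemma
\ref{lem:levelzero} the homomorphism vanishes on line bundles of level zero. As the
lattice is torsion free, it suffices to compute the weight for the line bundles
$\det R\Gamma(\ad_i)^{-1}$, whose levels span $\Q^I$. By Riemann--Roch its value on
$y$ is
\[
-\sum_\beta\beta\,\big(\deg V_\beta+(1-g)\,\mathrm{rk}\,V_\beta\big)\,.
\]
The rank terms for $\beta$ and $-\beta$ cancel, and \eqref{eq:degree} gives
$-2h_i^\vee b_i(\lambda,y)$ as required.
\end{proof}

\begin{proposition}\label{prop:divisible}
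If $L$ has level $k$ and $\xi_L$ is null, then $D_i$ divides $k_i$ for all $i$.
\end{proposition}
\begin{proof}
The group $\Pi_i$ is generated by two elements, so there is $a\in H^1(C;\Pi)$ with
$B_i=\Pi_i$. Proposition \ref{prop:admissible}(i) and Lemma \ref{lem:weights}(i) give
$k_ib_i(Q^\vee,x_i)\subseteq\Z$ for every vertex $x_i$ permitted in that proposition.
By \eqref{eq:vertex} we get $D(\Pi_i)\mid k_i$. This includes the case where $\Pi_i$
is not cyclic, since then the orbit of $0$ has $n_O=4=D(\Pi_i)$.

Next let $c\in\Pi$, let $\lambda$ be a lift of $d$, and let $x,x'$ be vertices of
$A^c$ that differ only in the $i$-th factor. By Proposition
\ref{prop:admissible}(ii), both $\exp x$ and $\exp x'$ act trivially on the fiber of
$L$ at $F(\nu_c,\lambda)$. Lemma \ref{lem:weights}(ii) with $y=x-x'$ yields
\begin{equation}\label{eq:difference}
k_i\,b_i(\lambda,x_i-x'_i)\in\Z\,.
\end{equation}
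There is nothing more to prove unless $D(\Gamma_i)\neq D(\Pi_i)$. By Table
\ref{table:D} the following cases remain. We use standard coordinates, and we write
$\lambda$ also for its $i$-th component.

\emph{Type $SL_r$.} Take $c=0$ and the vertices $v_1$ and $0$. The order of
$b_i(\lambda,v_1)$ in $\Q/\Z$ is the order of $d_i$. Hence $k_i$ is divisible by
this order and by $|\Pi_i|$, and so by $|\Gamma_i|=D_i$.

\emph{Type $Sp_{2l}$, with $d_i\neq0$.} Here $b_i$ is twice the Euclidean product.
Take $\lambda=\frac12(1,\dots,1)$, $c=0$, and the vertices $\frac12e_1$ and $0$. Then
\eqref{eq:difference} reads $k_i/2\in\Z$.

\emph{Type $Spin_{2l}$, with $D(\Pi_i)=2$ and $D_i=4$.} Here $b_i$ is the Euclidean
product. Let $v$ be as in the previous proof. If $l\geqslant5$, then
$\Pi_i\leqslant\langle v\rangle$ and $d_i\notin\langle v\rangle$, so we may take
$\lambda=\frac12(1,\dots,1,\pm1)$. With $c=0$ and the vertices
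$\frac12(e_1+e_2+e_3)$ and $0$ we get $3k_i/4\in\Z$. If $l=4$, then $\Pi_i$ has order
two and does not contain $d_i$. By triality we may assume that
$\Pi_i=\langle v\rangle$, and $\lambda$ is as before. Choose $c$ with $c_i=v$. The
vertices $\frac12(e_1+e_2)$ and $\frac12e_1$ of $A_i^v$ give $k_i/4\in\Z$.
\end{proof}

\section{Classes of level $D(\Gamma)$ for an almost simple group}\label{sec:simple}

In this section $G$ is semisimple, so that $\G'=\G$ and $d\in\Pi$. Fix a theta
characteristic $\kappa$ on $C$. We identify $H^1(C;\F_2)$ with the group of line
bundles of order at most two, and put
\[
q(\eta)=h^0(\eta\otimes\kappa)+h^0(\kappa)\in\F_2\,.
\]
This is a quadratic refinement of the cup product \cite{Mum}. Let $[\eta\neq0]$ be
$1$ if $\eta$ is nontrivial and $0$ otherwise. Our goal is the following result.

\begin{theorem}\label{thm:character}
Let $G=H/\Gamma$ be almost simple. There is a class $\xi\in H^2(B\G;\Z)$ of level
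$D(\Gamma)$ which is null if $G$ is not odd, and which for odd $G$ satisfies
\begin{equation}\label{eq:sign}
\xi(z)=\tfrac12\big(q(\ep a(z))+\ep(d)\,[\ep a(z)\neq0]\big)
\end{equation}
for all admissible $z$.
\end{theorem}

\subsection{Groups with cyclic fundamental group}
We first show that the value of a suitable class on any admissible element can be
computed at a vertex.

\begin{proposition}\label{prop:cyclic}
Suppose that $\Pi$ is cyclic and that $b_k(\lambda,\lambda)$ is even for all
$\lambda\in\Lambda$. There is a class $\xi$ of level $k$ with the following property.
For every admissible $z$ there are $c\in\Pi$, a vertex $x'$ of $A^c$ and a lift
$\lambda$ of $d$ such that $\xi(z)=\pm b_k(\lambda,x')$.
\end{proposition}
\begin{proof}
Restriction identifies $H^4(BG;\Z)$ with $H^4(BT;\Z)^W$, the group of invariant
integral quadratic forms on $\Lambda$; see \cite{Hen}. Let $\theta$ be the class
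corresponding to $\frac12b_k(\lambda,\lambda)$. We pull it back along the map
$C\times B\G\to BG$ that classifies the universal bundle, and let $\xi$ be the slant
product with $[C]$. Up to a sign independent of $i$, the class $\theta$ takes the
value $k_i$ on the generator of $\pi_4(BG_i)$. After a change of sign if necessary,
$\xi$ therefore has level $k$.

Let $z$ preserve a semistable structure. As in Section \ref{sec:alcove}, it comes
from a holomorphic $Z_G(t)$-bundle $P$, where $t=\exp x$ and $x\in A$. The image of
$a(z)$ is cyclic. So we can choose a generator $c$ of this image and a map
$f\co C\to S^1$ such that $a(z)$ is the composite of $f_*$ with $1\mapsto c$. By Lemma
\ref{lem:components} we have $x\in A^c$, and $P$ reduces holomorphically to the
subgroup $H_c$ generated by $\nu_c$ and the identity component of $Z_G(t)$. Outside
a disc an $H_c$-bundle is determined topologically by its monodromy, and
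$\Lambda\to\pi_1(H_c)$ is onto. Hence $P\cong F(\nu_c,\lambda)$ as $C^\infty$ bundles
with structure group $H_c$, for some lift $\lambda$ of $d$.

Pull $\theta$ back along the map $BH_c\times B\langle t\rangle\to BG$ induced by
multiplication. The slant product gives a homomorphism
$H_2(BH_c;\Z)\to H^2(B\langle t\rangle;\Z)$, and the restriction of $\xi$ to
$\langle z\rangle$ is its value on the image of $[C]$ under the classifying map of
$P$. The classifying map of $F(\nu_c)$ factors through a circle. So the image of
$[C]$ is the image of $\lambda\in\Lambda=H_2(BT;\Z)$. On $BT\times BT$ the pullback of
$\theta$ under multiplication has component $b_k$ in bidegree $(2,2)$. We conclude
that $\xi(z)=\pm b_k(\lambda,x)$.

Finally, let $x'$ be a vertex of the smallest face of $A^c$ containing $x$. Then $x'$
lies on every wall through $x$, so $y=x'-x$ is killed by the roots of $H_c$. It is
also fixed by $w_c$, and hence by $H_c$. Its eigenbundles are thus holomorphic direct
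summands of $\ad_iP$, which is semistable of degree zero. They have degree zero, and
\eqref{eq:degree} gives $b_i(\lambda,y)=0$ for every $i$. So we may replace $x$ by
$x'$.
\end{proof}

\begin{lemma}\label{lem:typeA}
Let $G=SL_r/\mu_s$, and let $b$ be the form of level $s$.
\begin{itemize}
\item[(i)] For $\lambda\in\Lambda$ with class $e\in\mu_s$, the number
$b(\lambda,\lambda)$ is an integer. It is odd if and only if $G$ is odd and
$\ep(e)=1$.
\item[(ii)] If moreover $x$ is a vertex of $A^c$ with $c\in\mu_s$, then modulo $\Z$
the number $b(\lambda,x)$ equals $\frac12\ep(e)\ep(c)$ if $G$ is odd, and $0$
otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
The vertices of $A$ are $v_j=e_1+\dots+e_j-\frac jr(1,\dots,1)$ for $0\leqslant j<r$,
and $b$ is $s$ times the Euclidean product. We represent $e$ by an integer such that
$\lambda\equiv e\frac rsv_1$ modulo $Q^\vee$. Then
$b(\lambda,\lambda)\equiv e^2\frac rs(r-1)$ modulo $2$, which gives (i).

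Let $u$ be the order of $c$. Then $x=\frac1u\sum_{m=0}^{u-1}v_{j+mr/u}$ for some
$0\leqslant j<r/u$. Since $u$ divides $s$, we have $b(Q^\vee,x)\subseteq\Z$. Using
$v_1\cdot v_j\equiv-j/r$ modulo $\Z$, we find
\[
b(\lambda,x)\equiv-\frac{er}{u}\sum_{m=0}^{u-1}\Big(\frac jr+\frac mu\Big)
\equiv\frac12\,e\,\frac ru\,(u-1)\pmod\Z\,.
\]
This is nonzero exactly when $e$ and $r/u$ are odd and $u$ is even. That means that
$G$ is odd and $\ep(e)=\ep(c)=1$.
\end{proof}

\subsection{The role of $SO_3$}
The signs for all odd groups will be deduced from the smallest case.

\begin{lemma}\label{lem:SO3}
Theorem \ref{thm:character} holds for $G=SL_2/\mu_2=SO_3$.
\end{lemma}
\begin{proof}
We regard a $G$-bundle as an oriented orthogonal bundle $V$ of rank three. The line
bundle $\det R\Gamma(V\otimes\kappa)^{-1}$ has level $4$. It has a square root, the
Pfaffian line bundle, whose fiber at $V$ is canonically $\det H^0(V\otimes\kappa)^*$;
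see \cite[Section 7]{LS} and \cite[Section 4.2]{BD}. Let $\xi$ be its class. The
parity of $h^0(V\otimes\kappa)$ is constant in families \cite{Mum}. Evaluating it on
$\mathcal O\oplus U\oplus U^{-1}$, for a line bundle $U$, we obtain from Serre duality
and Riemann--Roch
\begin{equation}\label{eq:parity}
h^0(V\otimes\kappa)\equiv h^0(\kappa)+\ep(d)\pmod 2\,.
\end{equation}

Let $z\neq1$ be an automorphism of finite order of a semistable $V$, with eigenvalues
$1,\zeta,\zeta^{-1}$. If $a(z)=0$, then $V$ reduces to the maximal torus. Thus
$V=\mathcal O\oplus U\oplus U^{-1}$, where $z$ acts on $U$ by $\zeta$ and $\deg U=0$.
Then $h^0(U\otimes\kappa)=h^0(U^{-1}\otimes\kappa)$, and so $\xi(z)=0$.

If $a(z)\neq0$, then $\zeta=-1$, and $V=\eta\oplus V_-$ is the sum of two
eigenbundles. The two lifts of a half turn to $SL_2$ correspond to the two unit
vectors on its axis, so $\eta=a(z)$. The element $z$ acts on the Pfaffian by $-1$ to
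the power $h^0(V_-\otimes\kappa)$. By \eqref{eq:parity} this exponent is congruent to
$q(\eta)+\ep(d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:character}}
We distinguish four cases.

\emph{The groups $SL_r/\mu_s$ that are not odd.} By Lemma \ref{lem:typeA},
Proposition \ref{prop:cyclic} applies at level $s$ and produces a null class.

\emph{The odd groups $SL_r/\mu_s$.} Let $G^+$ be the quotient of $SL_r\times SL_2$ by
the graph of $\ep\co\mu_s\to\mu_2$. It is a double cover of $G\times SO_3$, and its
fundamental group is $\mu_s$. Let $\G^+$ be the gauge group of a $G^+$-bundle of type
$d$. We apply Lemma \ref{lem:typeA} to both factors. In each part of the lemma the
two contributions have the same parity. So Proposition \ref{prop:cyclic} applies at
level $(s,2)$ and gives a null class $\xi^+$.

Let $\xi_2$ be the class of Lemma \ref{lem:SO3} for the type $\ep(d)$. Let $\xi$ be a
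class of level $s$ for $G$, which exists by Lemma \ref{lem:stack}. On $B\G^+$ the
class $\xi^+-\xi-\xi_2$ has level zero, so it is given by a character of
$H^1(C;\mu_s)$. By adding this character to $\xi$ we arrange that
$\xi^+=\xi+\xi_2$.

Now let $z$ be admissible for $G$. Proposition \ref{prop:admissible} provides an
admissible $z_2$ for $SO_3$ with $a(z_2)=\ep a(z)$. This equation says that $(z,z_2)$
lifts to $\G^+$, and a lift is again admissible. Hence $\xi(z)=-\xi_2(z_2)$, which is
\eqref{eq:sign}.

\emph{The remaining odd groups.} For $l$ odd, the standard representation maps
$PSp_{2l}$ and $PSO_{2l}$ to the odd group $SL_{2l}/\mu_2$, and induces $\ep$ on
fundamental groups. Its Dynkin index is $1$ and $2$, respectively. The class just
constructed therefore pulls back to a class of level $2$ and $4$, respectively, that
satisfies \eqref{eq:sign}.

\emph{All other groups.} Here we use determinant line bundles, as in \cite{KN,BLS}.
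If $V$ is a representation of $G$ and $P$ is semistable, then the associated bundle
$P_V$ is semistable of degree zero. The eigenbundles of an automorphism of finite
order thus have degree zero, and their twists by $\kappa$ have Euler characteristic
zero. So the class of $\det R\Gamma(P_V\otimes\kappa)^{-1}$ is null. It is therefore
enough to find a virtual representation of $G$ of Dynkin index $D(\Gamma)$.

For the simply connected groups and for $SO_m$, a nontrivial representation of
smallest dimension has this index \cite[Proposition 2.6]{LS}. In the other cases we
combine the adjoint representation with an Adams operation $\psi^e$, which multiplies
the weights by $e$ and the index by $e^2$. In the table, $V_m$ is the standard
representation of dimension $m$ of the simply connected group.
\[
\def\arraystretch{1.25}
\begin{array}{c|cccc}
G & PSp_{2l}\ (l\textnormal{ even}) & PSO_{2l}\ (l\textnormal{ even}) & E_6/\mu_3 & E_7/\mu_2\\ \hline
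\textnormal{virtual representation} & \psi^2V_{2l} & \psi^2V_{2l} & \psi^3V_{27} & \psi^2V_{56}\\
\textnormal{its index} & 4 & 8 & 54 & 48\\
\textnormal{index of the adjoint} & 2l+2 & 4l-4 & 24 & 36\\
\textnormal{greatest common divisor} & 2 & 4 & 6 & 12
\end{array}
\]
The last row is $D(\Gamma)$. For the half-spin groups we pull back from $PSO_{2l}$.
\qed

\section{The Picard group for a reductive group}\label{sec:main}

We return to an arbitrary connected reductive group. Let $\mathcal L$ be the lattice
defined in Theorem \ref{thm:mainintro}, with condition \eqref{eq:B} omitted when
$g=1$. Note that $M^d_{G^{\ab}}\cong J^{\dim G^{\ab}}$.

\begin{theorem}\label{thm:main}
Let $g\geqslant1$ and let $\mathcal P\leqslant\Pic(\M_G^d)$ be the group of line
bundles that descend. Taking levels gives an exact sequence
\[
0\to\Pic(M^d_{G^{\ab}})\to\mathcal P\to\mathcal L\to0\,.
\]
The natural map $\mathcal P\to\Pic(M_G^d)$ is surjective, and it is an isomorphism
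if $g\geqslant2$.
\end{theorem}
\begin{proof}
The stack $\M$ is smooth, so $\Pic(\M)\to\Pic(\M^{ss})$ is onto. The unstable stratum
of Harder--Narasimhan type $\mu$ has codimension
$\sum_{\alpha(\mu)>0}(\alpha(\mu)+g-1)$ by \cite{AB}. For $g\geqslant2$ this is at
least two, so the restriction map is bijective. This proves the last statement.

Suppose that $L\in\mathcal P$ has level zero. By Lemma \ref{lem:levelzero} and
Proposition \ref{prop:admissible}(i) we have $\xi_L=0$. Lemma \ref{lem:stack} shows
that $L$ comes from a unique line bundle on $\M^d_{G^{\ab}}$. As $Z^0$ acts trivially
on $L$, that line bundle descends to $M^d_{G^{\ab}}$. Conversely, line bundles on
$M^d_{G^{\ab}}$ pull back to elements of $\mathcal P$ of level zero.

It remains to find the levels that occur. By Proposition \ref{prop:divisible} they
have the form $k=(m_iD_i)$. The orbit of the node $0$ shows that $|\Pi_i|$ divides
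$D_i$. Hence, by Lemmas \ref{lem:stack} and \ref{lem:descent}, such a level occurs in
$\mathcal P$ if and only if there is a null class of level $k$.

Because $d_i\in\Gamma_i$, the $G_i/Z_i$-bundle induced by $E$ lifts to a
$G_i/\Gamma_i$-bundle of type $d_i$. Because $\Pi_i\leqslant\Gamma_i$, there is a
projection $G'\to G_i/\Gamma_i$, and it induces a homomorphism from $\G'$ to the
gauge group of this lift. The homomorphism preserves admissibility and is compatible
with $a$. Let $\xi_i\in H^2(B\G';\Z)$ be the pullback of the class of Theorem
\ref{thm:character}. By Lemma \ref{lem:levelzero} the classes of level $k$ are the
sums $\sum m_i\xi_i+\eta$, where $\eta$ is a character of $H^1(C;\Pi)$. On an
admissible element with $a(z)=a$ such a class takes the value
$\frac12\Phi(a)+\eta(a)$, where
\[
\Phi(a)=\sum_{i\in I_0\cup I_1}m_i\,q(\ep_ia)+\sum_{i\in I_1}m_i\,[\ep_ia\neq0]\ \in\F_2\,.
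\]
Every $a$ arises from an admissible element. So a null class of level $k$ exists if
and only if $\Phi\co H^1(C;\Pi)\to\F_2$ is a homomorphism.

Choose a symplectic basis of $H_1(C;\Z)$ and write $a=(c_1,\dots,c_{2g})\in\Pi^{2g}$.
For $y\in\F_2^{2g}$ we have
\[
q(y)=\sum_{j=1}^gy_{2j-1}y_{2j}+(\textnormal{linear terms})\,,\qquad
[y\neq0]=\sum_{\emptyset\neq S\subseteq\{1,\dots,2g\}}\ \prod_{j\in S}y_j\,.
\]
Thus, up to a homomorphism, $\Phi$ is the sum over all $S$ with $|S|\geqslant2$ of
the functions
\[
\Phi_S(a)=\sum_{i\in I(S)}m_i\prod_{j\in S}\ep_i(c_j)\,,
\]
where $I(S)=I_0$ if $S$ is one of the pairs $\{2j-1,2j\}$, and $I(S)=I_1$ otherwise.
The sum $\sum\Phi_S$ vanishes whenever at most one $c_j$ is nonzero, so it is a
homomorphism only if it is zero. In that case each $\Phi_S$ is zero, as one sees by
induction on $|S|$ after setting $c_j=0$ for $j\notin S$.

The vanishing of $\Phi_S$ for the pairs $\{2j-1,2j\}$ is condition \eqref{eq:A}. If
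$g=1$ there are no other sets $S$. If $g\geqslant2$, the set $S=\{1,\dots,2g\}$ gives
\eqref{eq:B}. This implies the vanishing for the remaining $S$ by repeating
arguments, since $y^2=y$ in $\F_2$.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $g\geqslant2$ and let $G=H/\Gamma$ be almost simple. For every $d$, the level
identifies $\Pic(M_G^d)$ with $2D(\Gamma)\Z$ if $G$ is odd, and with $D(\Gamma)\Z$
otherwise.
\end{corollary}
\begin{proof}
There is a single factor, and $\Gamma_i=\Pi=\Gamma$. If $G$ is not odd, both parity
conditions are empty. If $G$ is odd, one of them is empty and the other says that
$m_i$ is even.
\end{proof}

\begin{example}\label{ex:RM}
Let $n\geqslant3$ and $g\geqslant2$. Take $I=\F_2^n$, let $\Pi\leqslant\mu_2^I$ be
the group of affine functions $\F_2^n\to\F_2$, and put $G=(SL_2)^I/\Pi$. Every
$G_i/\Gamma_i$ is $SO_3$, so $D_i=2$ and $\ep_i(c)=c(i)$. Let $d\in\Pi$ be the
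constant function $1$. Then $I_1=I$, and \eqref{eq:B} says that the function
$i\mapsto m_i$ is orthogonal to all polynomials of degree at most $2g$. So
$\Pic(M_G^d)$ is described by a Reed--Muller code, and its index in $(2\Z)^I$ is
$2^e$ with $e=\sum_{j\leqslant2g}\binom nj$.

The sum over $\F_2^n$ of a square-free monomial is nonzero only in degree $n$. Hence
$M_G^d$ carries a line bundle of level $(2,\dots,2)$ if and only if $2g<n$. On
$M_G^0$ only \eqref{eq:A} applies, and this level occurs in every genus.
\end{example}

\section{Application: locally factorial moduli spaces}\label{sec:factorial}

Let $g\geqslant3$. The stable bundles whose automorphism group is the center of $G$
form an open substack of $\M$, which is a gerbe over a smooth open subset of $M$. The
complements of both have codimension at least two \cite[Theorem II.6]{Fal}.
Consequently the divisor class group of $M$ is the group of line bundles on $\M$ on
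which the center of $G$ acts trivially; compare \cite{BH2,FV}. The normal variety $M$
is locally factorial if and only if all these line bundles descend.

\begin{theorem}\label{thm:factorial}
Let $g\geqslant 3$. Then $M_G^d$ is locally factorial if and only if $\Pi=0$ and each
$G_i/\langle d_i\rangle$ is isomorphic to one of $SL_r/\mu_s$, $Sp_{2l}$, $SO_{2l}$,
$PSp_{4l+2}$ or $PSO_{4l+2}$.
\end{theorem}
\begin{proof}
The center acts trivially on the flat line bundles constructed in the proof of Lemma
\ref{lem:stack}, because constant sections have trivial class in $H^1(C;\pi_1(G))$.
By Proposition \ref{prop:admissible}(i), those given by a nonzero character of
$H^1(C;\Pi)$ do not descend. So we may assume that $\Pi=0$.

Then every level occurs on $\M$, the class $\xi_L$ is determined by its level $k$,
and the parity conditions hold automatically. Thus $\xi_L$ is null if and only if
$D_i\mid k_i$ for all $i$. Let $\lambda$ be a lift of $d$, and let $o_i$ be the order
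of the character $b_i(\lambda,\cdot)\co Z_i\to\Q/\Z$. By Lemma \ref{lem:weights}(ii)
with $h=1$, the center of $G'$ acts trivially on $L$ if and only if $o_i\mid k_i$ for
all $i$. In that case Lemma \ref{lem:descent} lets us make $Z^0$ act trivially as
well. Now $o_i$ divides the order of $d_i$, which divides $D_i$. It follows that $M$
is locally factorial if and only if $o_i=D_i$ for all $i$.

In the simply laced types $b_i$ induces a perfect pairing on $Z_i$, so $o_i$ is the
order of $d_i$. By Table \ref{table:D} this equals $D_i$ exactly when
$G_i/\langle d_i\rangle$ is $SL_r/\mu_s$, $SO_{2l}$ or $PSO_{4l+2}$. For $Sp_{2l}$
with $d_i=0$ we have $o_i=D_i=1$. For $Sp_{2l}$ with $d_i\neq0$ we have $D_i=2$ and
$b_i(\lambda,\lambda)\equiv l/2$ modulo $\Z$, so equality holds exactly for odd $l$.
Finally, for $Spin_{2l+1}$ with $l\geqslant3$, for $F_4$ and for $G_2$ we have
$o_i=1<D_i$.
\end{proof}

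\end{document}
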